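\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main1}{Main Theorem 1}
\newtheorem*{main2}{Main Theorem 2}
\newtheorem*{main3}{Main Theorem 3}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{re}[thm]{Result}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Mahler Measures and Small Cyclotomic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=ek+1$ be a power of a prime $p$. Do Duc, Leung and Schmidt proved that the cyclotomic numbers of order $e$ over $\F_q$ are at most $3$ if $p>(\sqrt{14})^{k/\ord_k(p)}$. We show that, for all $k$ and all $p$ above an absolute constant, $p>2\Lambda^{k/\ord_k(p)}$ suffices. Here $\Lambda=1.9081\ldots$ is the square of the Mahler measure of $1+x+y$. This base is best possible, provided that an explicit family of Mersenne-like integers has large prime factors. We also prove that the cyclotomic numbers are at most $2$ if $p>(\sqrt8)^{k/\ord_k(p)}$, and bounded in terms of $\eps$ if $p>\exp(k^{1/2+\eps})$.
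\end{abstract}

\noindent 2020 Mathematics Subject Classification 11T22 (primary), 11R06 (secondary)

\section{Introduction and Definitions}

Throughout, $q=ek+1$ is a power of a prime $p$, where $e,k>1$, and $g$ generates $\F_q^*$. We write
$$G=\langle g^e\rangle,\qquad C_a=g^aG,\qquad f=\ord_k(p).$$
Thus $G$ has order $k$ and generates the field $\F_{p^f}$.

\begin{defi}
For $a,b\in\Z$, the \textbf{cyclotomic number} $(a,b)$ of order $e$ counts the $x\in C_a$ with $1+x\in C_b$.
\end{defi}

Cyclotomic numbers are small when $p$ is large in terms of $k$. Garcia and Voloch \cite{gv} obtained $(a,b)=O(k^{2/3})$ over prime fields for $k$ up to about $p^{3/4}$. Betsumiya, Hirasaka, Komatsu and Munemasa \cite{bet} proved $(a,b)\le\lceil k/2\rceil$ for $p>3k/2-1$; see Kudo and Nogata \cite{kn} for a recent variant. Modisett \cite{mod} showed, in the language of circular designs, that for fixed $k$ only finitely many $p$ admit a cyclotomic number above $2$. The work closest to ours is that of Do Duc, Leung and Schmidt \cite{dls}. They proved that $(a,b)\le3$ if $p>(\sqrt{14})^{k/f}$, and that $(a,b)\le2$ if $k$ is prime and $p^f>3^{k-1}k$. We know of no later improvement of these two theorems.

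Our first result replaces $\sqrt{14}=3.74\ldots$ by
$$\Lambda=\exp\left(\frac{3\sqrt3}{2\pi}L(2,\chi_{-3})\right)=1.90814\ldots.$$

\begin{main1}
There is an effectively computable absolute constant $p_0$ such that, if $p>p_0$ and
$$p>2\Lambda^{k/\ord_k(p)},$$
then $(a,b)\le3$ for all $a,b\in\Z$.
\end{main1}

In Proposition \ref{sharp} we exhibit integers of size $(\Lambda-o(1))^k$ such that every prime factor $p\ne k$ admits a cyclotomic number at least $4$. So $\Lambda$ is the optimal base if these integers have prime factors of nearly their own size often enough. As for Mersenne numbers, this is to be expected, but we cannot prove it. All our upper bounds are unconditional.

The constant $p_0$ given by the proof is very large. The next theorem holds for every prime and strengthens both main theorems of \cite{dls}.

\begin{main2}
If $p>(\sqrt8)^{k/\ord_k(p)}$, then $(a,b)\le2$ for all $a,b\in\Z$.
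\end{main2}

If we only ask for boundedness, then $p$ need not be exponential in $k$, even for prime fields.

\begin{main3}
For every $\eps>0$ there is a constant $C(\eps)$ such that $p>\exp(k^{1/2+\eps})$ implies $(a,b)\le C(\eps)$ for all $a,b\in\Z$.
\end{main3}

As in \cite{dls}, three solutions of $1+x=y$ give a vanishing sum of six elements of $G$. Four solutions give four such sums. To prove Main Theorem 1, we lift them to polynomials in one variable and show that these have a common factor of large Mahler measure. A Smyth-type inequality then forces the cofactors to be cyclotomic, and this is possible only when a shorter relation holds in $G$.

We need some more notation. Let $\mu_n=\langle\zeta_n\rangle$ be the group of complex $n$th roots of unity. The \textbf{Mahler measure} $M(P)$ is the geometric mean of $|P|$ over the unit circle, or over the unit torus if $P$ has several variables. With $\omega^2+\omega+1=0$, put
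$$\Phi(x,y,z)=x^2+y^2+z^2-xy-yz-zx=(x+\omega y+\omega^2z)(x+\omega^2y+\omega z).$$
Smyth's evaluation of $M(1+x+y)$ in \cite{sm81} and Boyd's limit theorem \cite{boyd} give the following.

\begin{re}\label{boyd}
We have $M(\Phi)=\Lambda$ and $\lim_{n\to\infty}M(\Phi(1,t,t^n))=\Lambda$.
\end{re}

If $d\mid k$, the kernel of $(\Z/k)^*\to(\Z/d)^*$ has at most $k/d$ elements. Hence
\begin{equation}\label{sub}
d/\ord_d(p)\le k/f .
\end{equation}
This allows us to pass to subgroups of $G$.

\section{Collinear Points and Their Determinants}

By a \textbf{line} over a field we always mean a projective line $\alpha x+\beta y+\gamma z=0$ with $\alpha\beta\gamma\ne0$. A \textbf{$G$-point} is a projective point that can be written with coordinates in $G$. Thus $(a,b)$ is the number of $G$-points on $g^ax-g^by+z=0$.

Call a matrix \textbf{admissible} if all its entries and $2\times2$ minors are nonzero. Distinct points of a line with nonzero coordinates form the rows of an admissible matrix, since the minors of two of them are proportional to $\alpha,\beta,\gamma$. For a $3\times3$ matrix $X$ we write
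$$\det X=A_1+A_2+A_3-B_1-B_2-B_3,\qquad A_1A_2A_3=B_1B_2B_3,$$
where the \textbf{terms} $A_i$ and $B_j$ belong to the even and the odd permutations. If $X$ is admissible, then $A_i\ne B_j$ for all $i,j$.

\begin{lem}\label{conic}
Let $X$ be a singular $3\times3$ matrix with nonzero entries whose entrywise inverse is also singular. Then the multisets $\{A_i\}$ and $\{B_j\}$ coincide, so $X$ is not admissible. In particular, a complex line has at most two points with coordinates of modulus $1$.
\end{lem}

\begin{proof}
The two triples have the same sum, the same sum of inverses and the same product. Hence their elementary symmetric functions agree.
\end{proof}

Suppose two terms of an admissible matrix coincide. After permuting rows and columns, they are $x_{12}x_{23}x_{31}$ and $x_{13}x_{21}x_{32}$. Scaling rows and columns within the group generated by the entries, we reach
\begin{equation}\label{normal}
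X=\begin{pmatrix}u&1&1\\1&v&1\\1&1&w\end{pmatrix},\qquad \det X=2-u-v-w+uvw,
\end{equation}
where $u,v,w,uv,vw,wu\ne1$. Call an admissible $3\times3$ matrix \textbf{regular} if its terms take at least five values. In the irregular case, $uvw=1$ or two of $u,v,w$ are equal.

Two lines over $\F_q$ are \textbf{equivalent} if they differ by permuting the coordinates and multiplying them by elements of $G$. A line is \textbf{symmetric} if it is equivalent to some $x+y+\gamma z=0$. It is \textbf{cyclic} if it is equivalent to $x+\omega y+\omega^2z=0$ with $\omega^2+\omega+1=0$.

\begin{lem}\label{select}
A line with at least four $G$-points which is neither symmetric nor cyclic has four $G$-points any three of which form a regular matrix.
\end{lem}

\begin{proof}
Suppose $P_1,P_2,P_3$ are irregular, in the form (\ref{normal}). If two of $u,v,w$ were equal, the line would be symmetric. So $uvw=1$, and the map $T(x,y,z)=(y,vz,x/u)$ permutes $P_1,P_2,P_3$ cyclically. It preserves the line and cyclically permutes its three points with a zero coordinate. This last property determines the action of $T$ on the line up to inversion. Therefore every irregular triple is an orbit of $T$.

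Let $P$ be a fourth $G$-point. If $TP=P$, scale $P$ to $(1,1,1)$. Then $T$ becomes the cyclic shift, and the line is cyclic. So $TP\ne P$, and $P_1,P_2,P,TP$ are as required.
\end{proof}

\section{Norms of Short Sums of Roots of Unity}

In this section we prove the bounds needed for symmetric and cyclic lines. Identify $G$ with $\mu_k$ by reduction modulo a prime of $\Z[\zeta_k]$ above $p$. For $F=\sum c_hh$ in the group ring $\Z[G]$, put
$$\bar F=\sum c_hh^{-1},\quad \|F\|^2=\sum c_h^2,\quad F_j=\sum c_hh^j\in\C,\quad N(F)=\prod_{j\in(\Z/k)^*}|F_j|.$$
If $F$ vanishes in $\F_q$, then $p^f$ divides $N(F)$. The following is \cite[Theorem 3.1]{dls}. It is the inequality of arithmetic and geometric means together with $\sum_j|F_j|^2=k\|F\|^2$.

\begin{re}\label{amgm}
Let $S\ge3$ and $\varphi(k)\le x\le k$. If $\|F\|^2\le S$, or more generally if $\sum_{j\in(\Z/k)^*}|F_j|^2\le kS$, then $N(F)\le(kS/x)^{x/2}$.
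\end{re}

Since $(s-\log(1+s))/s^2$ decreases for $s>-1$, we have
\begin{equation}\label{log}
\log(1+s)\le s-\delta s^2\qquad(-1<s\le s_0)
\end{equation}
for $(s_0,\delta)=(2,0.22)$, $(3,0.17)$ and $(5,1/12)$.

\begin{thm}\label{sidon}
If $x_1+x_2=x_3+x_4\ne0$ for four distinct elements of $G$, then $p^f<1.9^k$.
\end{thm}

\begin{proof}
Let $F=x_1+x_2-x_3-x_4\in\Z[G]$. A nonzero sum of two complex numbers of modulus $1$ determines its summands, so $N(F)\ne0$. For even $k$, Result \ref{amgm} gives $p^f\le8^{k/4}<1.9^k$.

Let $k$ be odd. Write $F\bar F=4+\sum_{h\ne1}r_hh$ and $V=\sum r_h^2$. As $r_h=r_{1/h}$ and $\sum r_h=-4$, the number $V$ is a positive multiple of $4$. The numbers $s_j=|F_j|^2/4-1$, $j\in\Z/k$, have mean $0$ and mean square $V/16$, and $-1\le s_j\le\min(3,V/4)$.

If $V\ge8$, use (\ref{log}) with $\delta=0.22$ for $V=8$ and $\delta=0.17$ for $V\ge12$. We have $\log4+s_j-\delta s_j^2\ge0$ for all $j$. Summing over $j$ gives $N(F)^2\le(4\exp(-0.11))^k<1.9^{2k}$.

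If $V=4$, then $F\bar F=4-h_1-h_1^{-1}-h_2-h_2^{-1}$. Let $d$ be the order of $\langle h_1,h_2\rangle$. Then $s_j$ has period $d$, and the mean of $s_j^3$ is at most $0$. Use $\log(1+s)\le s-s^2/2+s^3/3$, and note that $s_0=-1$. We get
$$D=\prod_{j=1}^{d-1}|F_j|^2\le\tfrac14\exp(11/6)\,(4\exp(-1/8))^d<2\cdot1.9^{2d}.$$
The positive integer $D$ is divisible by $d^2$, because $(t-1)^2$ divides $2-t^n-t^{-n}$. So its $p$-part is less than $1.9^{2d}$. As $N(F)^2$ divides $D^{k/d}$, the theorem follows.
\end{proof}

For cyclic lines we need an estimate with no loss in the base. Norms of sums of three roots of unity were related to $M(1+x+y)$ by Duke \cite{duke}. Our bound rests on a sign property.

\begin{lem}\label{fourier}
On the unit torus, all Fourier coefficients of $\log|\Phi|$ other than the constant one are real and at most $0$.
\end{lem}

\begin{proof}
By homogeneity, symmetry and invariance under complex conjugation, it suffices to treat the coefficient of $x^ry^sz^{-n}$ with $r\ge s\ge0$ and $n=r+s\ge1$. Put $j=r-s$. This coefficient is $2\cos(2\pi j/3)$ times the corresponding coefficient of $\log|x+y+z|$.

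\medskip\noindent
\textbf{Case 1.} $s>0$, so $n\in\{j+2,j+4,\dots\}$.\\
Write $\rho=2\cos\tau$, $C=\cos(\pi j/3)$ and $S=\sin(\pi j/3)$. Take $x=\bar y=\exp(i\tau)$ and expand $\log|\rho+z|$ in powers of $z$. Our coefficient is then $-2C(U_n+V_n)/(\pi n)$, where
$$U_n=\int_0^{\pi/3}\rho^{-n}\cos j\tau\,d\tau,\qquad V_n=\int_{\pi/3}^{\pi/2}\rho^n\cos j\tau\,d\tau .$$
The case $j=0$ is clear, so let $j>0$. From $(\rho^\nu)''=4\nu(\nu-1)\rho^{\nu-2}-\nu^2\rho^\nu$, two integrations by parts give, for $\nu\ge j$,
\begin{align*}
4\nu(\nu+1)U_{\nu+2}&=(\nu^2-j^2)U_\nu+\sqrt3\,\nu C+jS,\\
4(\nu+1)(\nu+2)V_\nu&=((\nu+2)^2-j^2)V_{\nu+2}+\sqrt3(\nu+2)C-jS.
\end{align*}
Note that $|S|\le\sqrt3|C|$. Induction starting at $\nu=j$ gives $CU_n\ge0$. Also $CV_\nu\ge\delta_\nu CV_{\nu+2}$ with $0\le\delta_\nu\le1/2$. Since $V_\nu$ is bounded, iteration gives $CV_n\ge0$.

\medskip\noindent
\textbf{Case 2.} $s=0$, so $j=n$.\\
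By Jensen's formula in $y$ and an integration by parts, the coefficient of $\log|x+y+z|$ is $T_n/(2\pi n)$, where
\begin{align*}
T_n&=\int_0^{2\pi/3}\tan\frac\tau2\,\sin n\tau\,d\tau=\operatorname{Im}\int_0^{\exp(2\pi i/3)}z^{n-1}\frac{1-z}{1+z}\,dz\\
&=\int_0^1\frac{(1-t^2)\sin(2\pi n/3)-\sqrt3\,t\cos(2\pi n/3)}{1-t+t^2}\,t^{n-1}dt.
\end{align*}
We need $\cos(2\pi n/3)T_n\le0$. For $n\equiv0,1\pmod3$ the integrand has the right sign. For $n\equiv2\pmod3$ it has the sign of $t^2+t-1$, which passes once from negative to positive, say at $t_0$. Hence $T_n\ge t_0^{n-2}T_2$, and $T_2=5\sqrt3/4-2\pi/3>0$.
\end{proof}

\begin{thm}\label{cyclic}
If $3\nmid k$ and $\Phi(x,y,1)=0$ for some $x,y\in G$, not both $1$, then $p<2\Lambda^{k/f}$.
\end{thm}

\begin{proof}
By (\ref{sub}), we may assume that $x,y$ generate $G$. Viewed in $\mu_k^2$, the point $(x,y)$ generates a group $E$ of order $k$. The zeros of $\Phi(\cdot,\cdot,1)$ on the torus have order dividing $3$, so the only one in $E$ is $(1,1)$.

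Put $r=(k-1)/(k+1)$. Let $W$ be the convolution of $\log|\Phi(\cdot,\cdot,1)|$, in the first variable, with the Poisson kernel of radius $r$. The polynomial is quadratic in that variable, and the convolution replaces each summand $\log|1-w|$, $|w|\le1$, by $\log|1-rw|$. Hence $W$ is continuous and $W(1,1)=2\log(1-r)$. Since $|1-w|\le\frac2{1+r}|1-rw|$, we have $\log|\Phi|\le W+2\log(1+1/k)$.

The mean of $W$ over $E$ is the Fej\'er sum of its Fourier coefficients at the characters trivial on $E$. By Lemma \ref{fourier}, it is at most $\log\Lambda$. Therefore
$$\prod_{j=1}^{k-1}|\Phi(x^j,y^j,1)|\le\frac{(1+1/k)^{2k-2}}{(1-r)^2}\Lambda^k=\frac{k^2}4\left(1+\frac1k\right)^{2k}\Lambda^k<2k^2\Lambda^k.$$
The left side is a positive integer divisible by $p^f$. It is also divisible by $k^2$, because $\Phi(x,y,1)=(x-1)^2-(x-1)(y-1)+(y-1)^2$. So $p^f<2\Lambda^k$.
\end{proof}

\section{Mahler Measures of Determinants}

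In this section and the next, $m$ is an odd positive integer, and
$$K=\Q(\zeta_m),\qquad \mathcal O=\Z[\zeta_m],\qquad \kappa=m/\varphi(m),\qquad \Gamma=\{\eta t^n:\eta\in\mu_m,\ n\in\Z\}.$$
Note that $-1\notin\Gamma$. A bar denotes the automorphism of $K(t)$ that inverts every element of $\Gamma$. For nonzero $P\in K[t^{\pm1}]$, let $M_K(P)$ be the geometric mean of the Mahler measures of its $\varphi(m)$ conjugates. Let $H(P)$ be the product of the absolute multiplicative Weil heights of its nonzero roots. If $\mathfrak c$ is the \textbf{content} of $P$, the fractional ideal generated by its coefficients, then Gauss's lemma gives
$$H(P)=M_K(P)\,(N\mathfrak c)^{-1/\varphi(m)}.$$
So $H$ is multiplicative, and $H(P)\le M_K(P)$ for $P\in\mathcal O[t^{\pm1}]$.

The next lemma is a version of theorems of Smyth \cite{sm71} and Schinzel \cite{sch}, proved by their methods.

\begin{lem}\label{smyth}
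Let $Q=\sum_{i=0}^nc_it^i\in K[t]$ with $c_0c_n\ne0$, and suppose $Q^*=t^n\bar Q$ is not proportional to $Q$. Then $H(Q)^2>1.639$, or else $5\mid m$ and $H(Q)^2>1.618$.
\end{lem}

\begin{proof}
Suppose $0\ne E\in(\mathfrak c\bar{\mathfrak c})^s$ and $|E|\le\delta M(Q)^{2s}$ in every complex embedding. Taking norms gives $H(Q)^2\ge\delta^{-1/s}$. Put $U=c_0\bar c_0$ and $V=c_n\bar c_n$. Both lie in $(0,M(Q)^2]$ in every embedding.

If $U^2-3UV+V^2=0$, then $\sqrt5\in K$, so $5\mid m$. Take $E=UV$, $s=2$ and $\delta=(3-\sqrt5)/2$.

If this is not so and $U\ne V$, take $E=U^3V^3(U-V)^4(U^2-3UV+V^2)$ and $s=12$. On $[0,1]$, the function $y^3(1-y)^4|1-3y+y^2|$ has its local maxima at the roots $0.237\ldots$ and $0.583\ldots$ of $9y^3-29y^2+19y-3$. Its values there are $0.00155\ldots$ and $0.00245\ldots$. So we can take $\delta=1/400$, and $400^{1/12}>1.64$.

Finally let $U=V$, and let $l\ge1$ be minimal with $D=c_l\bar c_n-c_0\bar c_{n-l}\ne0$. Fix an embedding, and put $M=M(Q)$ and $\rho=|c_0|/M$. Let $O$ be the polynomial without zeros in $|t|<1$ such that $|O|=|Q|$ on $|t|=1$ and $O(0)=M$. The functions $Q/O$ and $Q^*/O$ are bounded by $1$ in the disc and have modulus $\rho$ at $0$. By Wiener's inequality, their $l$th Taylor coefficients have modulus at most $1-\rho^2$. Since $(\bar c_nQ-c_0Q^*)/O=Dt^l/M+\cdots$, we obtain $|D|\le2\rho(1-\rho^2)M^2$. Hence $E=c_0\bar c_nD$ satisfies
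$$|E|\le2\rho^3(1-\rho^2)M^4<0.372M^4,$$
and $0.372^{-1/2}>1.639$.
\end{proof}

\begin{prop}\label{upper}
Let $\Delta$ be the determinant of a regular matrix over $\Gamma$ whose terms do not all have the same degree. Then
$$H(\Delta)^2\le5.96\cdot3^{\kappa-1},$$
except possibly if the matrix can be brought to the form (\ref{normal}) with $u,v,w$ of degrees $0,n,-n$.
\end{prop}

\begin{proof}
We bound $M_K(\Delta)$. For $F$ in the group ring $\Z[\Gamma]$ and $j\in\Z/m$, let $F_j$ arise from $F$ by $\eta t^n\mapsto\eta^jt^n$. Means are taken over all $j\in\Z/m$ and $|t|=1$, so that the elements of $\Gamma$ are orthonormal. We pass to $j\in(\Z/m)^*$ with the following observation.
\begin{itemize}
\item[$(*)$] If real numbers $s_j\ge s_*$ have mean at most $s$, then their mean over $(\Z/m)^*$ is at most $s+(\kappa-1)(s-s_*)$.
\end{itemize}
In particular, $M_K(F)^2\le\kappa\|F\|^2\le3^{\kappa-1}\|F\|^2$.

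\medskip\noindent
\textbf{Case 1.} The six terms are distinct.\\
We treat any $F\in\Z[\Gamma]$ with $\|F\|^2=6$ and coefficient sum $0$. The coefficients of $F\bar F$ away from the identity are integers with sum $-6$. So $s=|F_j|^2/6-1\in[-1,5]$ has mean $0$ and mean square at least $1/6$. Apply (\ref{log}) with $\delta=1/12$, and then $(*)$ with the lower bound $s-s^2/12\ge-13/12$. This gives
$$\log M_K(F)^2\le\log6-\tfrac1{72}+\tfrac{13}{12}(\kappa-1)\le\log(5.96\cdot3^{\kappa-1}).$$

In the remaining cases $\Delta=2-u-v-w+uvw$ with $1,u,v,w,uvw$ distinct. We may permute $u,v,w$ and replace $t$ by $1/t$.

\medskip\noindent
\textbf{Case 2.} The degrees of $u,v,w$ are nonnegative.\\
We have
$$\Delta=(1-u)(1-v)(1-w)\left(\frac1{1-u}+\frac1{1-v}+\frac1{1-w}-1\right).$$
For $|t|<1$, in every embedding, each fraction has real part at least $1/2$. So $\Delta$ has no zeros there, and $M_K(\Delta)=M_K(\Delta(0))$. Up to order, $\Delta(0)$ is $2$, $2-u$ or $2-u-v$. The first two have $\|F\|^2\le5$, and the third is covered by Case 1.

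\medskip\noindent
\textbf{Case 3.} $\deg u=0$ and $\deg v>-\deg w>0$.\\
Put $y=1/w$ and $r=2-u$. In every embedding $|r|^2=1+2|1-u|^2>1$, and
$$\frac{y\Delta}{1-v/r}=ry-1-(1-u)^2\sum_{i\ge1}(v/r)^i .$$
The monomials on the right have distinct degrees. By Parseval's identity,
$$M(\Delta)^2\le|r|^2+1+\tfrac12|1-u|^2=7-5\operatorname{Re}u.$$
The right side equals $c|1-\rho u|^2$ with $c=(7+\sqrt{24})/2<5.95$ and some $\rho\in(0,1)$. So $\log(7-5\operatorname{Re}u^j)$ has mean at most $\log c$, and it is at least $\log2$. By $(*)$, we get $M_K(\Delta)^2\le c(c/2)^{\kappa-1}$.

\medskip\noindent
\textbf{Case 4.} $\deg u,\deg v>0>\deg w$.\\
With $y=1/w$, we have
$$y\Delta=\tfrac12(2-u-v)(2y-1-I),\qquad I=\frac{u+v-2uv}{2-u-v}.$$
For every $j$, the factor $\frac12(2-u-v)$ has measure $1$, and $I$ is analytic in the disc, vanishes at $0$ and has modulus $1$ on the circle. Let $\gamma(h)$ be the coefficient of $h\in\Gamma$ in the power series of $I$. The factor $1+0.3y$ has measure $1$, so expanding the square gives
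\begin{equation}\label{mult}
M_K(\Delta)^2\le\kappa\|(2y-1-I)(1+0.3y)\|^2=\kappa\left(5.34-3.76\gamma(y)-1.2\gamma(y^2)\right).
\end{equation}
We claim that $\gamma(uv)\ge-1/2$, and that $\gamma(h)\ge-1/8$ for $h\ne uv$.

Write $I=\sum I_{rs}u^rv^s$. Then $I_{10}=I_{01}=1/2$, and for $n=r+s\ge2$ and $d=r-s$,
$$I_{rs}=2^{-n}\binom nr\frac{d^2-n}{n(n-1)}.$$
Now $\gamma(h)$ is the sum of $I_{rs}$ over the solutions of $u^rv^s=h$. Two solutions differ by $\pm(i,-i')$ with $i,i'\ge1$, and $i+i'\ge3$ because $u\ne v$. The only negative coefficients with $\min(r,s)\le1$ are $I_{11}=-1/2$ and $I_{21}=I_{12}=-1/8$. Also $I_{22}=-1/8$. If one of these four occurs in the sum, all other summands are nonnegative, and the claim holds.

Otherwise, a negative summand with $|d|\le1$ has $n\ge5$ and is at least $-1/16$. For $|d|\ge2$, the bound $2^{-n}\binom nr\le0.8n^{-1/2}$ shows that a negative summand satisfies
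$$|I_{rs}|\le0.8n^{-3/2}\left(1-\frac{d^2-1}n\right)\le0.15(d^2-1)^{-3/2}.$$
The values of $d$ are at least $3$ apart. Hence
$$-\gamma(h)\le\frac1{16}+0.15\cdot3^{-3/2}+0.3\sum_{l\ge1}(8l^2)^{-3/2}<\frac18,$$
which proves the claim.

We have $y\ne uv$. If also $y^2\ne uv$, then (\ref{mult}) is at most $5.96\kappa$. If $y^2=uv$, then $\deg y<\deg uv$, so $\gamma(y)\ge0$ and (\ref{mult}) is at most $5.94\kappa$.
\end{proof}

\section{Determinants with Cyclotomic Quotients}

We now study four determinants that agree up to cyclotomic factors. We begin with two lemmas.

\begin{lem}\label{content}
Let $\Delta$ be the determinant of an admissible $3\times3$ matrix over $\Gamma$ whose terms do not all have the same degree. Its content is stable under complex conjugation, and it contains $1$ or some $1-\eta$ with $1\ne\eta\in\mu_m$.
\end{lem}

\begin{proof}
Group the terms by degree. If some class has one term, the content is $\mathcal O$. Otherwise the class sizes are $(2,2,2)$, $(2,4)$ or $(3,3)$. As $\sum\deg A_i=\sum\deg B_j$, each class has as many $A_i$ as $B_j$, which excludes $(3,3)$. For $(2,2,2)$, the content is generated by three nonzero numbers $1-\eta$. For $(2,4)$, say with $A_3=\eta B_3$, we have
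$$A_1+A_2-B_1-B_2\equiv(A_1-B_1)(A_1-B_2)/A_1\pmod{1-\eta}.$$
So the content has the form $(1-\eta,(1-\eta')(1-\eta''))$. Each ideal $(1-\eta)$ is stable under conjugation.
\end{proof}

The idea of squaring in the next proof is taken from Beukers and Smyth \cite{bsm}.

\begin{lem}\label{square}
For $j=1,2,3$, let $c_j$ and $c_j'$ be of the form $h+h^{-1}$ with $h\in\Gamma$. Suppose the $c_j$ are distinct and $c_j'=\alpha c_j+\beta$ with $\alpha,\beta\in K(t)$, $\alpha\ne0$. Then $\alpha=1$ and $\beta=0$.
\end{lem}

\begin{proof}
As $m$ is odd, there is an endomorphism $\sigma$ of $K(t)$ that squares every element of $\Gamma$. It gives $(\alpha c+\beta)^2-2=\sigma(\alpha)(c^2-2)+\sigma(\beta)$ for three values of $c$, hence identically. Comparing coefficients yields $\beta=0$ and then $\sigma(\alpha)=1$.
\end{proof}

For a $4\times3$ matrix, let $\Delta_i$ be the minor that omits row $i$.

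\begin{thm}\label{rigid}
Let $X=(x_{ij})$ be an admissible $4\times3$ matrix over $\Gamma$. Suppose that no $\Delta_i$ has all its terms of the same degree, and that all zeros and poles in $\C^*$ of the quotients $\Delta_i/\Delta_1$ are roots of unity. Then the terms of some $\Delta_i$ can be numbered so that $A_1/B_1=A_2/B_2$.
\end{thm}

\begin{proof}
Put $Q_i=(-1)^i\Delta_i/\Delta_1$. We can write $Q_i=ct^nU/V$, where $c\in K$ and $U,V\in\mathcal O[t]$ are monic with only roots of unity as zeros. By Gauss's lemma and Lemma \ref{content}, $\bar c/c$ is a unit. All its conjugates have modulus $1$, so it is a root of unity. Hence $\bar Q_i/Q_i\in\pm\Gamma$.

Substituting $t^2$ for $t$ affects neither hypothesis nor conclusion, so we may extract square roots in $\Gamma$. After scaling the rows and the $Q_i$ by elements of $\Gamma$, we have $\bar Q_i=\eps_iQ_i$ with $\eps_i=\pm1$, and
\begin{equation}\label{six}
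\sum_iQ_ix_{ij}=0,\qquad \sum_i\eps_iQ_i/x_{ij}=0\qquad(j=1,2,3).
\end{equation}
We denote the columns, in any order, by $x,y,z$, and multiply vectors entrywise. Put $s=\eps/(xy)$. By (\ref{six}), the vector $(Q_i)$ annihilates $x,y,xs,ys$.

\medskip\noindent
\textbf{Case 1.} $\eps_1\eps_2\eps_3\eps_4=-1$, say $\eps_1=\eps_2=\eps_3\ne\eps_4$.\\
Let $\xi$ be a root of unity of odd order at which a $2\times2$ minor of the first three rows vanishes. We claim that $\Delta_4(\xi)=0$.

Suppose not, and specialize $t=\xi$. With $r=x/y$, we may assume $r_1=r_2\ne r_3$. The six vectors in (\ref{six}) are still annihilated by some nonzero $\lambda\in\C^4$, and $\lambda_4\ne0$. For $i\le3$, the number $s_i/s_4$ has even order, so $s_i\ne s_4$. From
$$\sum\lambda_iy_i(r_i-r_1)=\sum\lambda_iy_is_i(r_i-r_1)=0$$
we get $\lambda_3=0$. Then $\sum\lambda_iy_i=\sum\lambda_iy_is_i=0$ gives $\lambda_1\lambda_2\ne0$. Restricted to the rows $1,2,4$, the vectors $y,z,\eps/y$ are therefore points on a line, with coordinates of modulus $1$. The first two are distinct, as rows $1$ and $2$ are not proportional. Only the third has a coordinate ratio of even order. This contradicts Lemma \ref{conic} and proves the claim.

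For the terms of $\Delta_4$, let $Z_{ij}$ be the set of roots of unity of odd order at which $A_i=B_j$. If $A_i/B_j$ has degree $0$, then $Z_{ij}$ is empty. Otherwise it is a coset of $\mu_n$, where $n$ is the odd part of that degree. Number the terms so that $|Z_{11}|>0$ is maximal. By the claim and Lemma \ref{conic},
$$Z_{11}\subset(Z_{22}\cap Z_{33})\cup(Z_{23}\cap Z_{32}).$$
A coset of a group of odd order is not a union of two proper subcosets. By maximality, we may thus assume $Z_{11}=Z_{22}=Z_{33}$. The degrees of the three ratios $A_i/B_i$ then have the form $\pm2^ln$ with the same $n$. Their sum is $0$, so two of them are equal. These two ratios agree on $Z_{11}$, hence coincide.

\medskip\noindent
\textbf{Case 2.} For some choice of $x,y$, two entries of $s$ are equal, say $s_1=s_2$.\\
The relations $\sum Q_ix_i(s_i-s_1)=\sum Q_iy_i(s_i-s_1)=0$ and admissibility force $s$ to be constant. So $\eps$ is constant, and we may scale $y$ to be $1/x$. If two entries of $z$ are equal, the quotient of those two rows has the form $(h,h^{-1},1)$. Any $\Delta_i$ containing both rows is then as required.

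Otherwise, each of the vectors $x$, $z$, $u=xz$ and $v=x/z$ has distinct entries. By (\ref{six}), the vectors $x,1/x,z,1/z$ are linearly dependent, and hence so are $1,u,v,uv$. Thus $u$ and $v$ have the same cross-ratio. The cross-ratio of $u$ is a quotient of differences of the three distinct elements
$$\frac{u_1u_2+u_3u_4}{\sqrt{u_1u_2u_3u_4}},\qquad\frac{u_1u_3+u_2u_4}{\sqrt{u_1u_2u_3u_4}},\qquad\frac{u_1u_4+u_2u_3}{\sqrt{u_1u_2u_3u_4}}.$$
By Lemma \ref{square}, these equal the corresponding elements for $v$. For the first one this means $x_1x_2=x_3x_4$ or $z_1z_2=z_3z_4$, and similarly for the others. Two of the three relations concern the same vector. As $\Gamma$ has no element of order $2$, they force two of its entries to be equal, a contradiction.

\medskip\noindent
\textbf{Case 3.} Neither of the above holds.\\
We may assume $\eps_1=\eps_2$ and $\eps_3=\eps_4$. Put $c_j=x_{1j}/x_{2j}+x_{2j}/x_{1j}$, and define $c_j'$ likewise from rows $3$ and $4$. The $c_j$ are distinct, since $X$ is admissible and Case 2 does not hold. By (\ref{six}),
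$$Q_1^2+Q_2^2+Q_1Q_2c_j=\eps_1\eps_3(Q_3^2+Q_4^2+Q_3Q_4c_j').$$
Lemma \ref{square} gives $Q_1Q_2=\eps_1\eps_3Q_3Q_4$ and $(Q_1\pm Q_2)^2=\eps_1\eps_3(Q_3\pm Q_4)^2$. Since $-1$ is not a square in $K(t)$, all $\eps_i$ are equal. The argument then applies to all three pairings of the rows, and we obtain $Q_i=\pm Q_1$ for all $i$.

By (\ref{six}), the four elements $x_{ij}Q_i/Q_1$ have sum $0$, as do their inverses. So they cancel in pairs, and each pair $i,i'$ has $Q_i=-Q_{i'}$ and $x_{ij}=x_{i'j}$. At most two pairings match opposite signs. Hence two columns use the same pairing, contrary to admissibility.
\end{proof}

\section{From Finite Fields to Number Fields}

The next theorem lifts four collinear $G$-points to characteristic $0$. The device of shortening exponents by the pigeonhole principle comes from work on orders of points over finite fields \cite{vol}, \cite{cksz}.

\begin{thm}\label{lift}
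There is an effectively computable $k_0$ with the following property. Let $k\ge k_0$ be odd and $p^f>1.908^k$. Let $X_0$ be an admissible $4\times3$ matrix of rank $2$ whose entries generate $G$ and whose first row and column consist of ones. Then there are a divisor $m$ of $k$, a homomorphism $\pi:\mathcal O[t^{\pm1}]\to\F_q$ with $\pi(\Gamma)=G$, a matrix $X$ over $\Gamma$, and an irreducible $R\in K[t]$ such that:
\begin{itemize}
\item[(a)] $\pi(X)=X_0$, the first row and column of $X$ consist of ones, and the degrees of its entries have greatest common divisor $1$;
\item[(b)] $R$ divides the four minors $\Delta_i$ of $X$, its roots are neither $0$ nor roots of unity, and $\pi$ kills every multiple of $R$ in $\mathcal O[t^{\pm1}]$;
\item[(c)] $H(R)^2>3.64^\kappa$.
\end{itemize}
\end{thm}

\begin{proof}
Write the six remaining entries of $X_0$ as $g^{ea_i}$. By Dirichlet's theorem, there are $1\le j<k$ and integers $b_i\equiv ja_i\pmod k$ with $|b_i|\le2k^{5/6}$. Not all $b_i$ vanish, since the entries generate $G$. The number $m=\gcd(j,k)$ divides each $b_i$. Choose $j'$ with $j'j/m\equiv1\pmod{k/m}$ and put $\xi=g^{ej'}$. Then $g^{ea_i}$ is $\xi^{b_i/m}$ times an $m$th root of unity. Replacing $\xi$ by a power, we make these exponents coprime.

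Let $\pi$ send $\zeta_m$ to an element of order $m$ and $t$ to $\xi$. This gives an admissible $X$ satisfying (a). The degrees of the terms of each $\Delta_i$ lie in an interval of length $8k^{5/6}/m$.

Some minor $\Delta$ of $X$ has terms of different degrees. By Lemma \ref{content}, applying $\pi$ to its coefficients gives a nonzero Laurent polynomial, which vanishes at $\xi$. Extend $\pi|_{\mathcal O}$ to a place of $\overline\Q$. This place maps some root $\theta$ of $\Delta$ to $\xi$, and hence maps $P(\theta)$ to $\pi(P)$ for all $P\in\mathcal O[t^{\pm1}]$. In particular $X(\theta)$ is admissible, so $\theta$ is not a root of unity by Lemma \ref{conic}.

Let $R$ be the minimal polynomial of $\theta$ over $K$, and let $L=K(\theta)$. Then $[L:\Q]\le8k^{5/6}$ and $H(R)\le H(\Delta)\le6$. The height of $\theta$ relative to $L$ is $H(R)^{\varphi(m)}$. Our place induces a prime of $L$ of norm at least $p^f$. Suppose that $P$ is a sum of at most six elements of $\pm\Gamma$ with degrees in an interval of length $n$, and that $\pi(P)=0$ but $P(\theta)\ne0$. The product formula gives
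\begin{equation}\label{liouville}
p^f\le6^{8k^{5/6}}H(R)^{n\varphi(m)}.
\end{equation}
For $P=\Delta_i$ this would say $p^f\le6^{16k^{5/6}}$, which is false for large $k$. So all $\Delta_i$ vanish at $\theta$, and (b) holds. Finally take $P=t^{k/m}-\eta$, where $\eta\in\mu_m$ and $\pi(\eta)=\xi^{k/m}$. Then (\ref{liouville}) yields $1.908^k<6^{8k^{5/6}}H(R)^{k/\kappa}$. Since $1.908^2>3.64$, this gives (c) for large $k$.
\end{proof}

\section{Exponential Thresholds for Cyclotomic Numbers}

We start with the explicit theorem, which is needed for the sharper one.

\begin{main2}
If $p>(\sqrt8)^{k/\ord_k(p)}$, then $(a,b)\le2$ for all $a,b\in\Z$.
\end{main2}

\begin{proof}
Three $G$-points on a line give a determinant $\Delta\in\Z[G]$ that vanishes in $\F_q$. By Lemma \ref{conic}, $N(\Delta)\ne0$. If $\Delta$ is a product of factors $F$ with $\|F\|^2\le8$, then one of them vanishes in $\F_q$, and Result \ref{amgm} gives $p^f\le8^{k/2}$.

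This covers regular matrices. It also covers (\ref{normal}) with $u=v$, where $\Delta=(1-u)(2-w-uw)$. There remains $\Delta=3-u-v-w$ with $u,v,w$ distinct and $uvw=1$. If $3\nmid k$, write $(u,v,w)=(x^3,y^3,z^3)$ with $xyz=1$. Then $\Delta=-(x+y+z)\Phi(x,y,z)$, and $\|\Phi(x,y,z)\|^2\le8$ because $x,y,z$ are distinct. If $3\mid k$, then $\varphi(k)\le2k/3$, and Result \ref{amgm} gives $p^f\le18^{k/3}<8^{k/2}$.
\end{proof}

\begin{thm}\label{structure}
Let $p>p_0=8^{k_0/2}$ and $p^f>1.908^k$. If a line over $\F_q$ has at least four $G$-points, then it is cyclic and $3\nmid k$.
\end{thm}

\begin{proof}
Four $G$-points $(x,y,1)$ on $x+y+\gamma z=0$ yield two disjoint pairs of distinct elements of $G$ with sum $-\gamma$. By Theorem \ref{sidon}, our line is therefore not symmetric. If $3\mid k$, every cyclic line is symmetric. So it remains to derive a contradiction when the line is not cyclic. Let $X_0$ be the matrix of the four points given by Lemma \ref{select}.

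\medskip\noindent
\textbf{Case 1.} $k$ is even.\\
Let $\Delta\in\Z[G]$ be a $3\times3$ minor of $X_0$. We claim that $\sum_{j\text{ odd}}|\Delta_j|^2\le6k$, where $\Delta_j$ is as in Section 3. This is clear if the six terms are distinct. In the form (\ref{normal}), the sum is $(8-r)k/2$, where $r$ is the coefficient of the involution of $G$ in $\Delta\bar\Delta$. By regularity, at most one of $u,v,w,uv,vw,wu$ is this involution. Hence $r\ge-4$, proving the claim. Result \ref{amgm} now gives $p^f\le12^{k/4}<1.9^k$, a contradiction.

\medskip\noindent
\textbf{Case 2.} $k$ is odd.\\
Scale the first row and column of $X_0$ to ones. The entries generate a subgroup of some order $d$, and $p\le8^{d/2}$ by Main Theorem 2. So $d>k_0$. By (\ref{sub}), Theorem \ref{lift} applies to this subgroup and provides $\pi,X,R$. Any three rows of $X$ are regular. Each minor $\Delta_i$ of $X$ is nonzero by Lemma \ref{conic}, and it has terms of different degrees because $R$ divides it.

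We claim that all nonzero roots of $\Delta_i/R$ are roots of unity. Otherwise $\Delta_i/R$ has an irreducible factor $Q$ whose roots are neither $0$ nor roots of unity. At these roots $X$ stays admissible, so $Q\nmid\bar\Delta_i$ by Lemma \ref{conic}. Hence Lemma \ref{smyth} applies to $Q$.

\medskip\noindent
\underline{Subcase 1}. The bound of Proposition \ref{upper} holds for $\Delta_i$.\\
If $H(Q)^2>1.639$, then
$$H(R)^2\le\frac{5.96}{1.639}\,3^{\kappa-1}<3.64^\kappa.$$
Otherwise $\kappa\ge5/4$, and $H(R)^2\le3.69\cdot3^{\kappa-1}<3.64^\kappa$. Both contradict Theorem \ref{lift}(c).

\medskip\noindent
\underline{Subcase 2}. $\Delta_i$ is exceptional in Proposition \ref{upper}, with degrees $0,n,-n$, $n\ge1$.\\
Number the rows $P_1,\dots,P_4$ so that $i=4$, and scale the columns so that $P_1=(1,1,1)$. Up to a monomial, $\Delta_4$ is a quadratic in $t^n$ whose two roots have a root of unity as product. So its $2n$ roots have equal height, and $H(R)=H(\Delta_4)^{\deg R/(2n)}$. Since $H(\Delta_4)^2\le8\kappa<3.64^{2\kappa}$, we get $\deg R>n$. The presence of $Q$ then forces $n\ge2$.

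It follows that $R$ has a root $\theta$ such that $\zeta\theta$ is a root of $R$ for more than $n/2$ elements $\zeta\in\mu_n$. The projective points $P_1,P_2,P_3$ depend only on $t^n$, so the corresponding points $P_4(\zeta\theta)$ all lie on one line. They are distinct by the coprimality in Theorem \ref{lift}(a). Divide the coordinates by those of $P_4(\theta)$. We obtain more than $n/2$ collinear points with coordinates in $\mu_n$, one of which is $(1,1,1)$. By Lemma \ref{conic} there are exactly two, so $n\le3$. The second point has distinct coordinates. Hence $n=3$, and the line is $x+\omega y+\omega^2z=0$.

Thus $R$ divides $\Phi(P_1/P_4)$, and $\pi(\Phi(P_1/P_4))=0$. So the line through $\pi(P_1)$ and $\pi(P_4)$ is cyclic, a contradiction. This proves the claim.

\medskip

Theorem \ref{rigid} now gives a minor with $A_1/B_1=A_2/B_2=h$. Then $B_3=h^2A_3$, and this minor equals
$$(h-1)(B_1+B_2-A_3-hA_3).$$
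Apply $\pi$. As $X_0$ is admissible, $\pi(h)\ne1$, so $\pi(B_1)+\pi(B_2)=\pi(A_3)+\pi(hA_3)$. Regularity gives $\pi(B_1)\ne\pi(B_2)$, since otherwise also $\pi(A_1)=\pi(A_2)$. Moreover, $\pi(A_3)$ differs from $\pi(B_1)$, $\pi(B_2)$ and $\pi(hA_3)$. By the equation, all four elements are distinct. The common sum is nonzero because $k$ is odd. This contradicts Theorem \ref{sidon}.
\end{proof}

\begin{main1}
If $p>p_0$ and $p>2\Lambda^{k/\ord_k(p)}$, then $(a,b)\le3$ for all $a,b\in\Z$.
\end{main1}

\begin{proof}
Suppose $(a,b)\ge4$. As $\Lambda>1.908$, Theorem \ref{structure} shows that $3\nmid k$ and that a line $x+\omega y+\omega^2z=0$ has a $G$-point other than $(1,1,1)$. This contradicts Theorem \ref{cyclic}.
\end{proof}

Cyclic lines do produce cyclotomic numbers above $3$, and the norms involved grow at the rate $\Lambda$.

\begin{prop}\label{sharp}
For $n\ge3$ and a prime $k>n$, let $N_{n,k}$ be the absolute norm of $\Phi(1,\zeta_k,\zeta_k^n)$. If $p\ne k$ is a prime factor of $N_{n,k}$ and $q=ek+1$ is a power of $p$, then $(a,b)\ge4$ for some $a,b$. Moreover,
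$$\lim_{n\to\infty}\lim_{k\to\infty}N_{n,k}^{1/k}=\Lambda.$$
\end{prop}

\begin{proof}
There is a generator $\xi$ of $G$ with $\Phi(1,\xi,\xi^n)=0$. The line through $(1,1,1)$ and $(1,\xi,\xi^n)$ has the form $x+\omega y+\omega^2z=0$. It therefore contains $(\xi,\xi^n,1)$ and $(\xi^n,1,\xi)$. These four points are distinct because $\xi^3\ne1$.

We have $N_{n,k}=\prod|1+\theta+\dots+\theta^{k-1}|$, where $\theta$ runs over the roots of the monic polynomial $\Phi(1,t,t^n)$. Its roots on the unit circle are cube roots of unity. So the inner limit is $M(\Phi(1,t,t^n))$, and Result \ref{boyd} completes the proof.
\end{proof}

\begin{rmk}
Suppose that, for arbitrarily large $n$, there is an infinite sequence of primes $k$ along which $N_{n,k}$ has a prime factor of size $N_{n,k}^{1-o(1)}$. Then Main Theorem 1 fails for every base smaller than $\Lambda$, already for prime fields. Some hypothesis on large prime factors cannot be avoided here. Indeed, by Theorem \ref{structure}, every exceptional $p>p_0$ with $p^f>1.908^k$ has the property that $p^f$ divides the norm of a nonzero value of $\Phi$ at $k$th roots of unity.
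\end{rmk}

\section{A Subexponential Threshold}

We need two known results. The first is due to Beukers and Schlickewei \cite[Theorem 1.1]{bs}. The second collects properties of the Faltings height $h$ of cycles in projective space, see \cite[Section 3.2]{bgs}.

\begin{re}\label{unit}
The equation $x+y=1$ has at most $2^{8r+8}$ solutions in a subgroup of $(\C^*)^2$ of rank $r$.
\end{re}

\begin{re}\label{bezout}
Let $Z$ be an integral closed subscheme of $\mathbb P^n_\Z$. Then $h(Z)\ge0$, and $h(Z)\ge\log p$ if $Z$ lies in the fibre over $p$. Suppose $Z$ is flat over $\Z$, and $F$ is an integer form that does not vanish on $Z$. Then every irreducible component $Z'$ of $Z\cap\{F=0\}$ satisfies
$$h(Z')\le h(Z)\deg F+\deg(Z_\Q)\log\|F\|_1,$$
where $\|F\|_1$ is the sum of the absolute values of the coefficients.
\end{re}

Campagna and Dill \cite{cd} used arithmetic intersection theory to bound the primes modulo which a fixed curve contains a torsion point of given order. We apply it in large dimension, where Result \ref{unit} rules out a lift to characteristic $0$.

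\begin{main3}
For every $\eps>0$ there is a constant $C(\eps)$ such that $p>\exp(k^{1/2+\eps})$ implies $(a,b)\le C(\eps)$ for all $a,b\in\Z$.
\end{main3}

\begin{proof}
Fix an even $r>2/\eps$, and put $n=2^{16r+40}+1$ and $J=2n-2-r$. Implied constants depend only on $r$. Suppose $x_1,\dots,x_n\in C_a$ are distinct with $1+x_i\in C_b$.

The multiplicative relations among the elements $x_i/x_n$ and $(1+x_i)/(1+x_n)$ of $G$, $i<n$, form a lattice of index at most $k$ in $\Z^{2n-2}$. By Minkowski's second theorem, it has independent vectors with maximum norms
$$1\le\lambda_1\le\dots\le\lambda_{2n-2},\qquad\lambda_1\cdots\lambda_{2n-2}\le k.$$
In particular, $\lambda_J\le k^{1/r}$. Clearing denominators, the $j$th relation gives a polynomial $F_j\in\Z[T_1,\dots,T_n]$ that vanishes at $(x_1,\dots,x_n)$. Both $\deg F_j$ and $\log\|F_j\|_1$ are $O(\lambda_j)$. We homogenize the $F_j$.

Let $P$ be the closed point of $Z_0=\mathbb P^n_\Z$ defined by $(x_1,\dots,x_n)$. As long as $Z_{j-1}$ is flat over $\Z$, let $Z_j$ be an irreducible component of $Z_{j-1}\cap\{F_j=0\}$ through $P$, with its reduced structure.

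Suppose $Z_j$ is flat. In its function field the $T_i$ are distinct and different from $0$ and $-1$, since this holds at $P$. The elements $T_i$ and $1+T_i$ generate a group of rank at most $2n-j$. If the generic fibre has dimension $d$, then $d$ of the $T_i$ are algebraically independent, so this rank is at least $2d$. Thus
\begin{equation}\label{rank}
2d\le2n-j.
\end{equation}
Moreover $j<J$. Otherwise, after embedding the function field in $\C$, the $n$ pairs $(-T_i,1+T_i)$ would lie in a group of rank at most $2r+4$, contrary to Result \ref{unit}.

So the process ends within $J$ steps at some $Z$ in the fibre over $p$. Let $j_1<\dots<j_s\le J$ be the steps with $Z_j\ne Z_{j-1}$. The generic fibre of $Z_{j_i-1}$ has dimension $n-i+1$. Hence $s\le n+1$, and (\ref{rank}) gives $j_i\le2i-1$. By Result \ref{bezout} and B\'ezout's theorem, step $j_i$ multiplies the sum of height and generic degree by $O(\lambda_{j_i})$. As $n+1-J/2=r/2+2$, we obtain
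$$\log p\le h(Z)\ll\lambda_1\lambda_3\cdots\lambda_{J-1}\,\lambda_J^{r/2+2}\le(\lambda_1\cdots\lambda_{2n-2})^{1/2}\lambda_J^2\le k^{1/2+2/r}.$$
Since $\log p>k^{1/2+\eps}$, this bounds $k$ in terms of $\eps$. Therefore either $(a,b)<n$, or $(a,b)\le k$ with $k$ bounded.
\end{proof}

\end{document}
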